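\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Time analyticity by dilation]{Short proofs of time analyticity for parabolic equations and the Navier-Stokes equations in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K10, 35Q30}
\keywords{Time analyticity, parabolic equations, Navier-Stokes equations, parameter trick}

\begin{abstract}
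We give short proofs of two theorems of Dong and Pan on time analyticity in the half space. The first concerns weak solutions with Gaussian growth of inhomogeneous parabolic equations with measurable coefficients. The second concerns bounded mild solutions of the forced Navier-Stokes equations. In both cases we obtain the full derivative bounds by showing that $u(\mu t,x)$ is analytic in $\mu$ at $\mu=1$. For parabolic equations this follows from one weighted energy inequality. For the Navier-Stokes equations it follows from the contraction principle and a kernel bound, which we prove directly from the formula for the Green tensor.
\end{abstract}
\maketitle

\section{Introduction}

A solution of the heat equation is analytic in the space variables, but Tychonov's example shows that it need not be analytic in time. Some control at spatial infinity is required. Zhang \cite{Z} proved time analyticity for ancient solutions of exponential growth, and Dong and Zhang \cite{DZ} reached the sharp class $|u|\le A_1e^{A_2|x|^2}$. For the Navier-Stokes equations, time analyticity was established in various settings in \cite{M67,G,FT,GJMY,CKV}. Bounded mild solutions in the whole space were treated in \cite{DZ} by a real-variable method, which was developed further in \cite{WGX}. Dong and Pan \cite{DP} extended both results of \cite{DZ} to the half space, allowing source terms and, in the linear case, measurable coefficients.

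The purpose of this paper is to prove the two main theorems of \cite{DP} more simply. Our starting point is the identity
\begin{equation}\label{dil}
t^k\p_t^ku=\p_\mu^ku^\mu\big|_{\mu=1},\qquad\text{where}\quad u^\mu(t,x):=u(\mu t,x).
\end{equation}
The function $u^\mu$ has the same initial value as $u$, and it solves an equation which depends analytically on $\mu$. A perturbation argument at $\mu=1$ therefore gives the existence of all the time derivatives together with their bounds. This device is the parameter trick of Masuda \cite{M80} and Angenent \cite{An}; see \cite{KKS} for a recent application to the Navier-Stokes equations. It is usually combined with maximal regularity theory and the implicit function theorem. Our contribution is to show that, for the growing or nondecaying solutions considered in \cite{DP}, it needs only two elementary estimates, Lemmas \ref{energy} and \ref{kernel} below.

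For parabolic equations, the proof in \cite{DP} first bounds $\p_tu$ in $L^2$ by an infinite iteration. It then bounds $\p_t^ku$ by a second iteration, over a chain of cylinders which depends on $k$. We replace both steps by the basic energy inequality with a fixed Gaussian weight, of the kind used by Aronson \cite{Ar}, and a Neumann series. As in \cite{DP}, we remove the boundary by reflection and pass from $L^2$ bounds to pointwise bounds by the De Giorgi-Nash-Moser estimate. Related weighted estimates of time derivatives, for equations with more regular coefficients, can be found in \cite{EMZ}.

For the Navier-Stokes equations, the proof in \cite{DP} rests on Solonnikov's pointwise bounds \cite{S1,S2} for time derivatives of every order of the Stokes kernels. The dependence of the constants on the order has to be extracted from his proofs. These bounds enter an induction involving two combinatorial lemmas and a singular Gronwall inequality, and a second induction completes the argument. Another route would be to complexify time as in \cite{G,GJMY}, using the resolvent and semigroup estimates of \cite{DHP,MMP}, but these estimates take substantial work themselves. Our proof needs no pointwise bounds from the literature, no resolvent estimates, and not even the semigroup property. The only kernel bound we use follows from the standard splitting of the Newtonian kernel into a near part and a far part. One contraction argument, in a norm of Bielecki type \cite{B}, then covers the whole time interval. Unlike \cite{DP}, we use a complex variable in this part.

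Section 2 deals with parabolic equations and Section 3 with the Navier-Stokes equations; the two sections are independent. We write $x=(x',x_n)$, $x^*=(x',-x_n)$, $\jx=(1+|x|^2)^{1/2}$, and $B_R=\{|x|<R\}$. We set $0^0=1$ and often use $k!\le k^k\le e^kk!$. Source terms are taken to be smooth in $t$ for every $x$, which under our hypotheses can be arranged by a change on a null set. The constant $C$ may vary between occurrences, but it never depends on $k$ or $\mu$.

\section{Inhomogeneous parabolic equations in the half space}

Let $a(x)=(a_{ij}(x))$ be a real measurable matrix, not necessarily symmetric, with
\begin{equation}\label{ell}
a(x)\xi\cdot\xi\ge\lambda|\xi|^2\quad\text{for }\xi\in\bR^n,\qquad |a_{ij}(x)|\le\Lambda,
\end{equation}
where $\lambda>0$. Given $f=(f_1,\ldots,f_n)$, consider
\begin{equation}\label{par}
\p_tu-\Div(a\na u)=\Div f\quad\text{in }(-2,0]\times\bR^n_+,
\end{equation}
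with either the Dirichlet condition $u=0$ or the conormal condition $(a\na u+f)_n=0$ on $\{x_n=0\}$. A weak solution satisfies $u,\na u\in L^2_{\rm loc}((-2,0]\times\overline{\bR^n_+})$ and
\begin{equation}\label{weak}
\iint\big(-u\,\p_t\varphi+(a\na u+f)\cdot\na\varphi\big)=0
\end{equation}
for $\varphi\in C_c^\infty((-2,0)\times\overline{\bR^n_+})$. In the Dirichlet case, both $u$ and $\varphi$ are required to vanish on $\{x_n=0\}$.

The following is \cite[Theorem 2.1]{DP}.

\begin{theorem}\label{th1}
Let $u$ be a weak solution of \eqref{par} with either boundary condition. Suppose that, for some positive constants $A_1,A_2,C_0$, all $k\ge0$, and all $i$,
\begin{equation}\label{growth}
|u|\le A_1e^{A_2|x|^2},\qquad|\p_t^kf_i|\le A_1C_0^kk^ke^{A_2|x|^2}\quad\text{in }(-2,0]\times\bR^n_+.
\end{equation}
Then there are $A_3,\delta>0$, depending only on $n,\lambda,\Lambda,A_2,C_0$, such that for $t_0\in[-1,0]$, $x\in\bR^n_+$, and $k\ge0$,
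\begin{equation}\label{bound}
|\p_t^ku(t_0,x)|\le A_1A_3^{k+1}k^ke^{2A_2|x|^2}.
\end{equation}
Moreover, the series $\sum_{k\ge0}\p_t^ku(t_0,x)(t-t_0)^k/k!$ converges for $|t-t_0|\le\delta$, and its sum is $u(t,x)$ for all such $t\le0$.
\end{theorem}

\begin{remark}
The dependence on $C_0$ is left implicit in \cite{DP}, but it cannot be avoided. For $\omega\ge2$, the pair $u=\omega^{-1}\sin\omega t$, $f=(0,\ldots,0,x_n\cos\omega t)$ solves the conormal problem and satisfies \eqref{growth} with $A_1=A_2=1$ and $C_0=\omega$, while $\sup_{[-1,0]}|\p_t^2u|=\omega$.
\end{remark}

\subsection{Reduction to the whole space}

Let $J$ be the matrix of the reflection $x\mapsto x^*$. Put $\sigma=-1$ in the Dirichlet case and $\sigma=1$ in the conormal case. For $x_n<0$, define
\[
u(t,x)=\sigma u(t,x^*),\qquad f(t,x)=\sigma Jf(t,x^*),\qquad a(x)=Ja(x^*)J.
\]
The two traces of $u$ on $\{x_n=0\}$ agree, so $\na u$ is still locally square integrable. The weak formulation in $\bR^n$ with a test function $\varphi$ is exactly \eqref{weak} with the test function $\varphi(t,x)+\sigma\varphi(t,x^*)$. Thus \eqref{ell}, \eqref{par}, and \eqref{growth} hold with $\bR^n$ in place of $\bR^n_+$.

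\subsection{Proof of Theorem \ref{th1}}

We need two facts about weak solutions of
\begin{equation}\label{lin}
\p_tv-\Div(a\na v)=\Div g.
\end{equation}
The first is the classical De Giorgi-Nash-Moser estimate \cite[Chapter III, \S\S8 and 10]{LSU}. It also holds for coefficients which are only measurable in $t$, and says nothing about time derivatives.

\begin{lemma}[Local boundedness and continuity]\label{moser}
Let $v$ solve \eqref{lin} in $\Omega=(t_1,t_2)\times B_1$, with $v,\na v\in L^2(\Omega)$ and $g\in L^\infty(\Omega)$. Then $v$ has a representative which is continuous in $(t_1,t_2]\times B_1$, and
\[
|v(t_2,0)|\le C(n,\lambda,\Lambda,t_2-t_1)\big(\|v\|_{L^2(\Omega)}+\|g\|_{L^\infty(\Omega)}\big).
\]
\end{lemma}

In particular, we may take $u$ to be continuous. In the rest of this section, $C$ depends only on $n,\lambda,\Lambda,A_2,C_0$. Put $b=2A_2+1$ and, for $T>0$,
\[
\rho(t,x)=\exp\big(-b(1+t/T)\jx^2\big),\qquad0\le t\le T.
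\]
Let $X$ and $Y$ be the Hilbert spaces of functions and of vector fields on $(0,T)\times\bR^n$ with the norms
\[
\|v\|_X^2=\iint\big(\jx^2v^2+|\na v|^2\big)\rho^2,\qquad\|g\|_Y^2=\iint|g|^2\rho^2.
\]

\begin{lemma}[Weighted energy inequality]\label{energy}
There is $T=T(n,\lambda,\Lambda,A_2)\in(0,1/4]$ with the following property. If $v\in L^2(0,T;H^1_{\rm loc}(\bR^n))$ solves \eqref{lin}, with $g\in Y$ and $\jx\rho v\in L^2((0,T)\times\bR^n)$, then
\[
\|v\|_X\le C\big(\|g\|_Y+\|(\rho v)(0,\cdot)\|_{L^2(\bR^n)}\big).
\]
\end{lemma}

\begin{proof}
As usual, the equation gives $v\in C([0,T];L^2_{\rm loc})$, and we may test it with $v\eta^2$. Here $\eta=\rho\,\zeta(x/R)$, where $\zeta\in C_c^\infty(\bR^n)$ equals $1$ near the origin. Since $\p_t\eta=-(b/T)\jx^2\eta$, Young's inequality yields
\[
\iint\Big(\frac bT\jx^2v^2+\frac\lambda2|\na v|^2\Big)\eta^2
\le\frac12\int(\eta v)^2(0,x)\,dx+N\iint\big(v^2|\na\eta|^2+|g|^2\eta^2\big),
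\]
where $N=N(n,\lambda,\Lambda)$. Note that $|\na\rho|\le4b\jx\rho$. Letting $R\to\infty$, with Fatou's lemma on the left and dominated convergence on the right, we may replace $\eta$ by $\rho$. It remains to choose $T\le1/4$ with $b/T\ge16Nb^2+1$.
\end{proof}

Fix this $T$. Consider the subspace of those $g\in Y$ for which \eqref{lin} has a solution $v\in X$ with $v(0,\cdot)=0$. By Lemma \ref{energy}, the map $g\mapsto v$ is well defined, linear, and bounded there. Extend it by continuity to the closure, and by zero to the orthogonal complement. We obtain a linear operator $S:Y\to X$, with $\|S\|\le C$, such that
\begin{equation}\label{S}
v=Sg\quad\text{whenever $v\in X$ and $g\in Y$ satisfy \eqref{lin} and $v(0,\cdot)=0$.}
\end{equation}

Now fix $(t_0,x_0)\in[-3/2,0]\times\bR^n$. Translate this point to $(T,0)$, and divide $u$ and $f$ by $A_1e^{2A_2|x_0|^2}$. We keep the same letters, and $S$ now refers to the translated coefficients. Since $|x+x_0|^2\le2|x|^2+2|x_0|^2$, we have
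\begin{equation}\label{norm}
|u|\le e^{2A_2|x|^2},\qquad|\p_t^kf_i|\le(eC_0)^kk!\,e^{2A_2|x|^2}\quad\text{in }[0,T]\times\bR^n.
\end{equation}
Lemma \ref{energy} gives $\|u\|_X\le C$. For $0<\mu\le1$, define $u^\mu$ and $f^\mu$ as in \eqref{dil}. Since $\rho$ decreases in $t$, we have $\|u^\mu\|_X\le\mu^{-1/2}\|u\|_X$. Also $\p_tu^\mu=\mu\Div(a\na u^\mu+f^\mu)$ and $u^\mu(0,\cdot)=u(0,\cdot)$. Applying \eqref{S} to $u^\mu-u$, we get
\begin{equation}\label{key}
u^\mu-(\mu-1)S(a\na u^\mu)=u+S(\mu f^\mu-f).
\end{equation}

By \eqref{norm} and Taylor's formula, for $1-\mu<1/(eC_0)$,
\[
f^\mu=\sum_{k\ge0}(\mu-1)^k\,\frac{t^k\p_t^kf}{k!}\quad\text{in }Y,\qquad
\Big\|\frac{t^k\p_t^kf}{k!}\Big\|_Y\le C^{k+1}.
\]
The operator $v\mapsto S(a\na v)$ has norm at most $C$ on $X$. So for small $1-\mu\ge0$ we can solve \eqref{key} by a Neumann series. Multiplying out the power series, we find
\[
u^\mu=\sum_{k\ge0}(\mu-1)^kU_k\quad\text{in }X,\qquad\|U_k\|_X\le C^{k+1}.
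\]
Identity \eqref{dil} holds in the sense of distributions on $(0,T)\times\bR^n$, as one sees by moving the dilation onto the test function. Hence
\[
t^k\p_t^ku=k!\,U_k.
\]

It follows that $\p_t^ku$ and its gradient belong to $L^2((T/2,T)\times B_1)$, with norms at most $C^{k+1}k!$. Since $a$ is independent of $t$, the function $\p_t^ku$ solves \eqref{lin} with $g=\p_t^kf$. By Lemma \ref{moser} and \eqref{norm}, it is continuous in $(T/2,T]\times B_1$, and $|\p_t^ku(T,0)|\le C^{k+1}k!$.

Return to the original variables. All time derivatives of $u$ are continuous on $[-3/2,0]\times\bR^n$, so they are classical derivatives, and they satisfy \eqref{bound} on this set. Taylor's formula now gives the last assertion of the theorem, with $\delta=\min\{1/2,1/(2eA_3)\}$. \qed

\section{The Navier-Stokes equations in the half space}

\subsection{Bounded mild solutions}

Let $n\ge2$ and consider
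\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\p_tu+u\cdot\na u-\Delta u+\na p=\na\cdot F,\quad\Div u=0\quad\text{in }(0,1]\times\bR^n_+,\\
&u|_{x_n=0}=0,\qquad u(0,\cdot)=u_0,
\end{aligned}
\right.
\end{equation}
where $F=(F_{lm})$ and $F_{nm}|_{x_n=0}=0$ for all $m$. We recall the definition of a mild solution from \cite{S1} and \cite[Section 3.1]{DP}.

Let $\Gamma(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$. Let $E$ be the fundamental solution of $\Delta$, so that $\na E(x)=c_nx/|x|^n$. For $x,y\in\bR^n_+$, the Green tensor is
\begin{equation}\label{G}
G_{ij}(t;x,y)=\delta_{ij}\big(\Gamma(t,x-y)-\Gamma(t,x-y^*)\big)+4D_{ij}(t;x,y),
\end{equation}
where $D_{in}=0$ and, for $j<n$,
\begin{equation}\label{D}
D_{ij}(t;x,y)=\p_{x_j}\int_{0<w_n<x_n}\p_iE(x-w)\,\Gamma(t,w-y^*)\,dw.
\end{equation}
The Helmholtz projection gives rise to the further kernels
\begin{equation}\label{W}
W_{ijq}(t;x,y)=\int_{\bR^n_+}G_{ij}(t;x,w)\,\p_qE(w-y)\,dw,\qquad y\in\bR^n.
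\end{equation}
(The kernels $K_{ijq}$ of \cite{DP} are $W_{ijq}(t;x,y)\pm W_{ijq}(t;x,y^*)$.) A bounded mild solution of \eqref{ns} is a bounded Borel function $u$ such that, for $(t,x)\in(0,1]\times\bR^n_+$,
\begin{equation}\label{mild}
\begin{aligned}
u(t,x)={}&\int_{\bR^n_+}G(t;x,y)u_0(y)\,dy\\
&+\int_0^t\!\int_{\bR^n_+}\cK(t-s;x,y)(F-u\otimes u)(s,y)\,dy\,ds.
\end{aligned}
\end{equation}
Here each entry of the tensor $\cK$ is a fixed linear combination, with constant coefficients, of the functions
\begin{equation}\label{list}
\p_{y_q}G_{ij}(t;x,y),\qquad\p_{y_\beta}\p_{y_\gamma}W_{ijq}(t;x,y),\qquad\p_{y_\beta}\p_{y_\gamma}W_{ijq}(t;x,y^*),
\end{equation}
where $i,j,q\le n$ and $\beta,\gamma<n$. The values of the coefficients play no role below.

\subsection{Time analyticity}

The following is \cite[Theorem 3.5]{DP}.

\begin{theorem}\label{th2}
Let $u$ be a mild solution of \eqref{ns} with $|u|\le C_0$ in $[0,1]\times\bR^n_+$. Suppose that
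\begin{equation}\label{F}
|t^k\p_t^kF|\le C_0^{k+1}k^k\quad\text{in }(0,1]\times\bR^n_+\quad\text{for all }k\ge0.
\end{equation}
Then $u$ is analytic in $t\in(0,1]$, and there is $M=M(n,C_0)$ such that
\[
\sup_{0<t\le1}t^k\|\p_t^ku(t,\cdot)\|_{L^\infty(\bR^n_+)}\le M^{k+1}k^k\quad\text{for all }k\ge1.
\]
\end{theorem}

Time enters \eqref{G}--\eqref{W} only through $\Gamma$, which is holomorphic for $\operatorname{Re}t>0$. We may therefore use the same formulas at complex times. Let $\bD=\{\mu\in\bC:|\mu-1|<1/2\}$.

\begin{lemma}\label{kernel}
For $t>0$ and $x,y\in\bR^n_+$, the kernels $G(\mu t;x,y)$ and $\cK(\mu t;x,y)$ are holomorphic in $\mu\in\bD$. Moreover, with $C=C(n)$,
\[
\int_{\bR^n_+}\sup_{\mu\in\bD}|G(\mu t;x,y)|\,dy\le C,\qquad
\int_{\bR^n_+}\sup_{\mu\in\bD}|\cK(\mu t;x,y)|\,dy\le Ct^{-1/2}.
\]
\end{lemma}

\begin{proof}
The scaling $(t,x,y)\mapsto(r^2t,rx,ry)$ multiplies $G$ by $r^{-n}$ and $\cK$ by $r^{-n-1}$, so we may assume $t=1$. Since $\operatorname{Re}(1/\mu)>2/3$ in $\bD$,
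\[
|\na^m\Gamma(\mu,\xi)|\le Ce^{-|\xi|^2/8}\quad\text{for }\mu\in\bD,\ \xi\in\bR^n,\ 0\le m\le3.
\]
Take $\chi\in C_c^\infty(\bR^n)$ equal to $1$ near the origin. Write $\na E=P+Q$, with $P=\chi\na E$. Then $Q$ is smooth, and
\begin{equation}\label{PQ}
P\in L^1(\bR^n),\qquad|\na^mQ(\xi)|\le C(1+|\xi|)^{1-n-m}\quad\text{for }0\le m\le2.
\end{equation}
The domains of integration in \eqref{D} and \eqref{W} are invariant under tangential translations. In the terms containing $P$, a change of variable thus lets tangential derivatives fall on the other factor. In the terms containing $Q$, we let them fall on $Q$.

For $j<n$, this gives
\begin{multline}\label{D2}
D_{ij}(\mu;x,y)=\int_{0<w_n<x_n}\big[P_i(x-w)\,\p_j\Gamma(\mu,w-y^*)\\
+\p_jQ_i(x-w)\,\Gamma(\mu,w-y^*)\big]\,dw.
\end{multline}
Hence $|\na_y^mG(\mu;x,y)|\le CH(x,y)$ for $0\le m\le2$ and $\mu\in\bD$, where
\[
H(x,y)=e^{-|x-y|^2/8}+\int_{\bR^n_+}(|P|+|\na Q|)(x-w)\,e^{-|w-y^*|^2/8}\,dw.
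\]
For $w,y\in\bR^n_+$ we have $|w-y^*|^2\ge w_n^2+|y-(w',0)|^2$. Also, by \eqref{PQ},
\[
\int_{\bR^n_+}(|P|+|\na Q|)(x-w)\,e^{-w_n^2/8}\,dw
\le\|P\|_{L^1}+C\int_{\bR^{n-1}}\frac{dw'}{(1+|w'|)^{n}}\le C.
\]
These two inequalities and Fubini's theorem show that
\begin{equation}\label{H}
H(x,y)\le C,\qquad\int_{\bR^n_+}H(x,y)\,dy\le C.
\end{equation}
This proves the required bounds for $G$ and $\na_yG$.

By \eqref{PQ} and \eqref{H}, the integral \eqref{W} converges absolutely and can be differentiated in the same way. For $\beta,\gamma<n$,
\begin{multline}\label{W2}
\p_{y_\beta}\p_{y_\gamma}W_{ijq}(\mu;x,y)=\int_{\bR^n_+}\big[\p_{w_\beta}\p_{w_\gamma}G_{ij}(\mu;x,w)\,P_q(w-y)\\
+G_{ij}(\mu;x,w)\,\p_\beta\p_\gamma Q_q(w-y)\big]\,dw.
\end{multline}
The integrand is bounded by $CH(x,w)(|P|+|\na^2Q|)(w-y)$. Since $P$ and $\na^2Q$ belong to $L^1(\bR^n)$, the integral of this majorant over $(w,y)\in\bR^n_+\times\bR^n$ is at most $C$. As $y$ ranges over all of $\bR^n$, this covers both of the remaining functions in \eqref{list}.

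Finally, all these majorants are independent of $\mu$. The integrals \eqref{D2}, their $y$-derivatives of order at most two, and then the integrals \eqref{W2} are therefore holomorphic in $\bD$.
\end{proof}

Theorem \ref{th2} will follow from the next proposition and Cauchy's inequalities.

\begin{proposition}\label{ext}
Under the hypotheses of Theorem \ref{th2}, there is $\delta=\delta(n,C_0)\in(0,1/2)$ such that, for each $(t,x)\in(0,1]\times\bR^n_+$, the function
\[
(1-\delta,1]\ni\mu\mapsto u(\mu t,x)
\]
extends to a holomorphic function on $\{|\mu-1|<\delta\}$ bounded by $C_0+1$.
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $n$ and $C_0$. Put $\delta_0=1/(2e(C_0+1))$. By \eqref{F}, the series
\[
F^\mu=\sum_{k\ge0}(\mu-1)^k\,\frac{t^k\p_t^kF}{k!}
\]
is holomorphic and bounded by $2C_0$ for $|\mu-1|<\delta_0$. For real $\mu\in(1-\delta_0,1]$ it equals $F(\mu t,x)$, because the Taylor remainder of order $k$ is at most $C_0(eC_0(1-\mu)/\mu)^k$, which tends to zero.

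For $|\mu-1|<\delta_0$ and bounded Borel functions $v:(0,1]\times\bR^n_+\to\bC^n$, define
\begin{align*}
\Phi_\mu(v)(t,x)={}&\int_{\bR^n_+}G(\mu t;x,y)u_0(y)\,dy\\
&+\mu\int_0^t\!\int_{\bR^n_+}\cK(\mu(t-s);x,y)(F^\mu-v\otimes v)(s,y)\,dy\,ds,
\end{align*}
where $v\otimes v=(v_lv_m)$, without complex conjugation. Replacing $(t,s)$ by $(\mu t,\mu s)$ in \eqref{mild}, we see that
\begin{equation}\label{fix}
u^\mu=\Phi_\mu(u^\mu)\quad\text{for real }\mu\in(1-\delta_0,1].
\end{equation}
Call a family $v_\mu(t,x)$ \emph{holomorphic} if it is bounded and Borel in $(\mu,t,x)$, and holomorphic in $\mu$ for each $(t,x)$. By Lemma \ref{kernel} and dominated convergence, if $v_\mu$ is holomorphic, then so is $\Phi_\mu(v_\mu)$. In particular, $\Phi_\mu(u)-u$ is holomorphic. It is bounded by $C$ and vanishes at $\mu=1$, so the Schwarz lemma gives
\begin{equation}\label{small}
|\Phi_\mu(u)-u|\le C|\mu-1|.
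\end{equation}

Let $\|v\|=\sup_{t,x}e^{-Nt}|v(t,x)|$. If $|v|,|\tilde v|\le C_0+1$, then Lemma \ref{kernel} gives
\begin{equation}\label{contr}
\|\Phi_\mu(v)-\Phi_\mu(\tilde v)\|\le C\|v-\tilde v\|\int_0^\infty s^{-1/2}e^{-Ns}\,ds\le\frac12\|v-\tilde v\|,
\end{equation}
once $N=N(n,C_0)$ is fixed large enough. By \eqref{small}, we can choose $\delta\le\delta_0$ so that $\|\Phi_\mu(u)-u\|\le e^{-N}/2$ for $|\mu-1|<\delta$. Every $v$ in the ball $\{\|v-u\|\le e^{-N}\}$ satisfies $|v|\le C_0+1$. Hence, for these $\mu$, the map $\Phi_\mu$ is a contraction of this ball into itself.

The iterates of $\Phi_\mu$ starting from $u$ are holomorphic families, and they converge uniformly in $(\mu,t,x)$. Their limit $v_\mu$ is therefore holomorphic, with $v_\mu=\Phi_\mu(v_\mu)$ and $|v_\mu|\le C_0+1$. For real $\mu\in(1-\delta,1]$, we have $|u^\mu|\le C_0$, so \eqref{fix} and \eqref{contr} give $\|v_\mu-u^\mu\|\le\frac12\|v_\mu-u^\mu\|$. Thus $v_\mu=u^\mu$, and $v_\mu(t,x)$ is the desired extension.
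\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Proposition \ref{ext}, $u(\cdot,x)$ is analytic on $((1-\delta)t,t]$ for every $t\in(0,1]$. Each point of $(0,1)$ is interior to such an interval, so $u(\cdot,x)$ is analytic on $(0,1]$. By \eqref{dil} and Cauchy's inequalities,
\[
t^k|\p_t^ku(t,x)|\le(C_0+1)\,k!\,\delta^{-k}.
\]
The theorem follows with $M=\max\{C_0+1,1/\delta\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{B} A. Bielecki, Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires, \emph{Bull. Acad. Polon. Sci. Cl. III} 4 (1956), 261--264.

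\bibitem{CKV} G. Camliyurt, I. Kukavica, and V. Vicol, Gevrey regularity for the Navier-Stokes in a half-space, \emph{J. Differential Equations} 265 (2018), 4052--4075.

\bibitem{DHP} W. Desch, M. Hieber, and J. Pr\"uss, $L^p$-theory of the Stokes equation in a half space, \emph{J. Evol. Equ.} 1 (2001), 115--142.

\bibitem{DP} H. Dong and X. Pan, Time analyticity for inhomogeneous parabolic equations and the Navier-Stokes equations in the half space, arXiv:2003.12915.

\bibitem{DZ} H. Dong and Q. S. Zhang, Time analyticity for the heat equation and Navier-Stokes equations, \emph{J. Funct. Anal.} 279 (2020), 108563; arXiv:1907.01687.

\bibitem{EMZ} L. Escauriaza, S. Montaner, and C. Zhang, Analyticity of solutions to parabolic evolutions and applications, \emph{SIAM J. Math. Anal.} 49 (2017), 4064--4092.

\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier-Stokes equations, \emph{J. Funct. Anal.} 87 (1989), 359--369.

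\bibitem{G} Y. Giga, Time and spatial analyticity of solutions of the Navier-Stokes equations, \emph{Comm. Partial Differential Equations} 8 (1983), 929--948.

\bibitem{GJMY} Y. Giga, H. Jo, A. Mahalov, and T. Yoneda, On time analyticity of the Navier-Stokes equations in a rotating frame with spatially almost periodic data, \emph{Phys. D} 237 (2008), 1422--1428.

\bibitem{KKS} H. Kozono, P. C. Kunstmann, and S. Shimizu, Analyticity in space-time of solutions to the Navier-Stokes equations via parameter trick based on maximal regularity, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, published online in 2023, doi:10.2422/2036-2145.202109\_011.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{MMP} Y. Maekawa, H. Miura, and C. Prange, Estimates for the Navier-Stokes equations in the half-space for nonlocalized data, \emph{Anal. PDE} 13 (2020), 945--1010; arXiv:1711.01651.

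\bibitem{M67} K. Masuda, On the analyticity and the unique continuation theorem for solutions of the Navier-Stokes equation, \emph{Proc. Japan Acad.} 43 (1967), 827--832.

\bibitem{M80} K. Masuda, On the regularity of solutions of the nonstationary Navier-Stokes equations, in \emph{Approximation Methods for Navier-Stokes Problems}, Lecture Notes in Math. 771, Springer, 1980, 360--370.

\bibitem{S1} V. A. Solonnikov, On nonstationary Stokes problem and Navier-Stokes problem in a half-space with initial data nondecreasing at infinity, \emph{J. Math. Sci.} 114 (2003), 1726--1740.

\bibitem{S2} V. A. Solonnikov, Estimates for solutions of the nonstationary Stokes problem in anisotropic Sobolev spaces and estimates for the resolvent of the Stokes operator, \emph{Russian Math. Surveys} 58 (2003), 331--365.

\bibitem{WGX} C. Wang, Y. Gao, and X. Xue, Joint space-time analyticity of mild solutions to the Navier-Stokes equations, arXiv:2112.03079.

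\bibitem{Z} Q. S. Zhang, A note on time analyticity for ancient solutions of the heat equation, \emph{Proc. Amer. Math. Soc.} 148 (2020), 1665--1670.

\end{thebibliography}

\end{document}
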